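\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}

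\begin{document}

\title[Power maps in the multiple holomorph]{On power maps in the multiple holomorph\\ and groups with cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a group $G$, let $\NHol(G)$ be the normalizer of the holomorph $\Hol(G)$ in the symmetric group on $G$, and put $T(G)=\NHol(G)/\Hol(G)$. We shall show that a bijective power map $x\mapsto x^n$ of an arbitrary group $G$ belongs to $\NHol(G)$ if and only if $G$ is a section of a direct product of a group of nilpotency class at most two, a group of exponent dividing $n-1$, and a group of exponent dividing $n+1$. From this we determine, for every finite group $G$, the subgroup of $T(G)$ that comes from power maps. We also compute the whole of $T(G)$ for every finite group $G$ with cyclic Sylow subgroups. These results contain the theorems of C. Tsang on $p$-groups of class at most $p-1$ and on groups of squarefree order.
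\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a group $G$, let $\Perm(G)$ be the group of all permutations of its underlying set, and let
\[\lambda(\sigma)=(x\mapsto\sigma x),\qquad \rho(\sigma)=(x\mapsto x\sigma^{-1})\qquad(\sigma\in G)\]
be the left and right translations. The subgroups $\lambda(G)$ and $\rho(G)$ are \emph{regular}, that is, they act freely and transitively. Their common normalizer is the \emph{holomorph}
\[\Hol(G)=\lambda(G)\rtimes\Aut(G)=\rho(G)\rtimes\Aut(G).\]
Following G. A. Miller \cite{Miller}, one forms the \emph{multiple holomorph} and its quotient
\[\NHol(G)=\mathrm{Norm}_{\Perm(G)}(\Hol(G)),\qquad T(G)=\NHol(G)/\Hol(G).\]
The group $T(G)$ permutes simply transitively the set
\[\HH_0(G)=\{\pi\lambda(G)\pi^{-1}:\pi\in\NHol(G)\},\]
whose members are the regular subgroups isomorphic to $G$ with normalizer $\Hol(G)$.

\vspace{1.5mm}

Among the groups $G$ for which $T(G)$ is known to be elementary $2$-abelian are
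\begin{itemize}
\item finitely generated abelian groups; see \cite{Miller,Mills}.
\item finite dihedral and dicyclic groups; see \cite{Kohl}.
\item centerless perfect groups; see \cite{CDV,centerless}.
\item finite groups of squarefree order; see \cite[Theorem 2.1]{Tsang}.
\end{itemize}
The first elements of odd order in $T(G)$ were found among the power maps
\[\pi_n:G\longrightarrow G;\hspace{1em}\pi_n(x)=x^n.\]
For a finite $p$-group $G$ with $p$ odd, and for $n$ coprime to $p$, it is known that $\pi_n\in\NHol(G)$ when
\begin{itemize}
\item $G$ has class two; see A. Caranti \cite[Proposition 3.1]{Caranti}.
\item $G$ has class at most $p-1$ and $n\equiv1$ modulo the exponent of $\gamma_3(G)$; see C.~Tsang \cite[Theorem 3.1]{Tsang}.
\end{itemize}
The second statement becomes false without the bound on the class, by \cite[Example 3.7]{Tsang}. Later work has dealt with $T(G)$ for certain coprime semidirect products \cite{coprime}, for split metacyclic $p$-groups \cite{metacyclic}, and for further $p$-groups of class two \cite{large,small,small2}. As far as we know, however, no general criterion for $\pi_n$ to lie in $\NHol(G)$ has been given.

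\vspace{1.5mm}

We shall give such a criterion, with no hypothesis on $G$. In Section~\ref{sec all}, we show that a bijective $\pi_n$ lies in $\NHol(G)$ exactly when $G$ is a quotient of a subgroup of a direct product of
\begin{itemize}
\item a group of nilpotency class at most two,
\item a group of exponent dividing $n-1$, and
\item a group of exponent dividing $n+1$.
\end{itemize}
This is Theorem~\ref{thm all}. Its form is modelled on the theorem of J. L. Alperin \cite{Alperin} that $\pi_n$ is an endomorphism exactly when $G$ is a quotient of a subgroup of a direct product of an abelian group and groups of exponents dividing $n$ and $n-1$.

\vspace{1.5mm}

For finite $G$, let $P(G)$ be the subgroup of $T(G)$ consisting of the classes of power maps. In Section~\ref{sec finite}, we turn the criterion into congruences on $n$ and obtain the formula
\[|P(G)|=2^{\fc(G)}\cdot\frac{\varphi(\ep(G))}{\varphi(\omega(G))}\]
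for every finite group; see Theorem~\ref{thm finite}. Here $\varphi$ is Euler's function, $\omega(G)$ and $\ep(G)$ are certain divisors of the exponent of $G$, and $\fc(G)$ counts the components of a graph. In Section~\ref{sec p}, we specialize to $p$-groups of arbitrary class; see Theorem~\ref{thm p}. In particular, the sufficient condition of \cite[Theorem 3.1]{Tsang} turns out to be necessary up to the sign of $n$.

\vspace{1.5mm}

Finally, in Section~\ref{sec Z}, we find the order and the structure of $T(G)$ itself for
\begin{itemize}
\item all finite groups $G$ whose Sylow subgroups are cyclic.
\end{itemize}
This is Theorem~\ref{thm Z}. For $G$ of squarefree order it gives $T(G)=P(G)$, so that both main theorems of \cite{Tsang} are in fact statements about the group $P(G)$. We have not been able to treat the next natural class of groups.

\begin{question}What is $T(G)$ when $G$ is a finite group with abelian Sylow subgroups?
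\end{question}

\section{Arbitrary groups}\label{sec all}

In this section $G$ is any group, possibly infinite. We write $[x,y]=xyx^{-1}y^{-1}$ and $\conj(x)=(y\mapsto xyx^{-1})$. The lower central series is denoted by $\gamma_i(G)$, with $G'=\gamma_2(G)$, and the center and second center by $Z(G)$ and $Z_2(G)$. For $q\in\bZ$, let $G^q$ be the subgroup generated by the $q$th powers.

Let $\fN_2$ be the variety of groups of class at most two, and let $\fB_q$ be the variety with law $x^q=1$. Thus $\fB_0$ contains every group. A group lies in a finite join of varieties when it is a quotient of a subgroup of a direct product of groups from these varieties, and it then satisfies every law common to them. In particular, given a surjection $F\longrightarrow G$ with $F$ free, we have $G\in\fN_2\vee\fB_q\vee\fB_{q'}$ if and only if the kernel contains $\gamma_3(F)\cap F^q\cap F^{q'}$, and similarly for $\fN_2\vee\fB_q$. We shall prove:

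\begin{thm}\label{thm all}Let $n\in\bZ$ be such that $\pi_n$ is a bijection of $G$. Then
\[\pi_n\in\NHol(G)\iff G\in\fN_2\vee\fB_{n-1}\vee\fB_{n+1}.\]
\end{thm}

\begin{remark}It follows that if $\pi_n\in\NHol(G)$, then both $\gamma_3(G)$ and $G/Z_2(G)$ have exponent dividing $n^2-1$. For example, if $G$ is torsion-free and $n\neq\pm1$, then a bijective $\pi_n$ lies in $\NHol(G)$ only for $G$ of class at most two.
\end{remark}

The harder implication is the one from left to right. We shall split the map $F'\longrightarrow G'$ into two commuting homomorphisms, and show that one of them is governed by $\fN_2\vee\fB_{n-1}$ and the other by $\fN_2\vee\fB_{n+1}$.

\subsection{Some commutator calculations}

Let $H$ be a group. A map from $H\times H$ to an abelian group is called \emph{bilinear} if it is a homomorphism in each variable. For $q\in\bZ$, put
\[\delta_q(x,y)=x^qy^q(xy)^{-q}.\]
This is unchanged when $x$ or $y$ is multiplied by a central element. As is well known,
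\begin{equation}\label{class two}\delta_q(x,y)=[x,y]^{\binom q2}\quad\mbox{if $\langle x,y\rangle$ has class at most two.}\end{equation}

\begin{lem}\label{join lem}We have $H\in\fN_2\vee\fB_q$ if and only if
\begin{enumerate}[(i)]
\item $x^q\in Z_2(H)$ for all $x\in H$, and
\item $\delta_q$ takes its values in $Z(H)$ and is bilinear.
\end{enumerate}
In this case $(x,y)\mapsto[x^q,y]$ is also bilinear with values in $Z(H)$.
\end{lem}
\begin{proof}Conditions (i) and (ii) are expressed by laws that hold in $\fN_2$ and in $\fB_q$, so they are necessary. Conversely, assume them. We may take $q\neq0$. Write $\delta=\delta_q$ and $\mu(x,y)=[x^q,y]$. The values of $\mu$ are central, and $(xx')^q\equiv x^qx'^q$ modulo $Z(H)$, so $\mu$ is bilinear. Both $\delta$ and $\mu$ are alternating. Since $\delta$ is trivial when one argument lies in $H'$, we have $(uv)^q=u^qv^q$ for $u\in H'$ and $v\in H$. Also $\delta(xyx^{-1},y^{-1})=1$, whence
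\begin{equation}\label{mu}[x,y]^q=(xyx^{-1})^qy^{-q}=\mu(y,x)^{-1}=\mu(x,y).\end{equation}
As $xy=[x,y]yx$, it follows that
\[\mu(x,y)^q=[x^q,y^q]=\delta(x,y)\delta(y,x)^{-1}(xy)^q(yx)^{-q}=\delta(x,y)^2\mu(x,y).\]
Moreover $\delta(x,y)^q=\delta(x^q,y)=\mu(x,y)^{\binom q2}$ by (i) and (\ref{class two}). Thus
\begin{equation}\label{two relations}\delta^2=\mu^{q-1}\quad\mbox{and}\quad\delta^q=\mu^{\binom q2}.\end{equation}

Let $F\longrightarrow H$ be a surjection with $F$ free. We identify $F'/\gamma_3(F)$ with the free abelian group $L=\bigwedge^2(F/F')$, and we view $\delta$ and $\mu$ as homomorphisms $L\longrightarrow Z(H)$. Take $w\in\gamma_3(F)\cap F^q$ and write $w=u_1^q\cdots u_l^q$. Since $F/F'$ is torsion-free, the element $v=u_1\cdots u_l$ lies in $F'$. Let $\xi\in L$ be its class, and put $\eta=\sum_{i<j}u_i\wedge u_j$. By (ii) and (\ref{mu}), in $H$ we have
\[w=v^q\delta(\eta)=\mu(\xi)\delta(\eta).\]
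The same calculation in $F/\gamma_3(F)$, where $w$ is trivial, gives $q\xi+\binom q2\eta=0$. Hence
\[2\xi=-(q-1)\eta.\]
If $q$ is even, then $\eta=2\eta'$ and $\xi=-(q-1)\eta'$ for some $\eta'\in L$, so $\mu(\xi)\delta(\eta)=1$ by (\ref{two relations}). If $q$ is odd, then (\ref{two relations}) shows that the square and the $q$th power of $\delta\mu^{-(q-1)/2}$ are both trivial. So $\delta=\mu^{(q-1)/2}$, and again $\mu(\xi)\delta(\eta)=1$. Therefore $w$ maps to $1$ in $H$.
\end{proof}

\begin{lem}\label{cocycle lem}Let $m\in\bZ$. Assume that $\delta_m(x,y)\in Z(H)$ and $x^{m-1}\in Z_2(H)$ for all $x,y\in H$. Then the following hold.
\begin{enumerate}[(a)]
\item The map $x\mapsto x^{m-1}Z(H)$ is a homomorphism from $H$ to $Z_2(H)/Z(H)$.
\item If $\delta_m$ is bilinear, then $H\in\fN_2\vee\fB_{m-1}$.
\item We have $\delta_m(x,z)\delta_m(xz,y)=\delta_m(z,y)\delta_m(x,zy)$ for all $x,y,z\in H$.
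\item We have $\delta_m(zx,y)=\delta_m(z,y)\delta_m(x,y)$ for all $x,y\in H$ and $z\in Z_2(H)$.
\end{enumerate}
\end{lem}
\begin{proof}Since $[x,y^{m-1}]$ is central, we have $x^my^m=[x,y^{m-1}]x^{m-1}y^{m-1}xy$, that is
\[\delta_m(x,y)=[x,y^{m-1}]\delta_{m-1}(x,y).\]
So $\delta_{m-1}$ has central values, which is (a). By (a), the map $(x,y)\mapsto[x,y^{m-1}]$ is bilinear, and (b) follows from Lemma~\ref{join lem}. Both sides of (c) are equal to $x^mz^my^m(xzy)^{-m}$. For (d), note that $g\mapsto[z,g]$ is a homomorphism into $Z(H)$, and that $(zg)^m=z^mg^m[z,g]^{-\binom m2}$ by (\ref{class two}). Taking $g=x$ and $g=xy$, we get
\[\delta_m(zx,y)=z^m\delta_m(x,y)z^{-m}[z,y]^{\binom m2}=\delta_m(x,y)\delta_m(z,y).\qedhere\]
\end{proof}

The next lemma is needed because $n-1$ and $n+1$ may share the factor $2$.

\begin{lem}\label{dihedral lem}Let $Y\in\fB_{2j}$ with $j$ odd, and let $x_1,\dots,x_l\in Y$. Then there are pairwise commuting $y_1,\dots,y_l\in Y$ with $y_i^2=1$ and $y_i\equiv x_i\pmod{Y^2}$ for all $i$.
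\end{lem}
\begin{proof}Let $u,v\in Y$ satisfy $u^2=v^2=1$. The element $(uv)^j$ has square $1$ and is inverted by $u$, so it commutes with $u$. Hence $v'=(uv)^ju$ has square $1$, commutes with $u$, and is congruent to $v$ modulo $Y^2$. It also commutes with everything that commutes with both $u$ and $v$. Now, if $y_1,\dots,y_{i-1}$ have been found, start with $v=x_i^j$ and replace $v$ by $v'$ for $u=y_1,\dots,y_{i-1}$ in turn. The outcome is a suitable $y_i$.
\end{proof}

\subsection{Splitting the commutator subgroup}

Let $N$ be a normal regular subgroup of $\Hol(G)$. For $x\in G$, let $\nu_x$ be the element of $N$ with $\nu_x(1)=x$. Define $\alpha_x,\beta_x\in\Aut(G)$ by
\[\nu_x=\lambda(x)\beta_x^{-1},\qquad\alpha_x=\conj(x)\beta_x^{-1},\]
so that
\begin{equation}\label{nu}\nu_x(y)=x\beta_x^{-1}(y)=\alpha_x(y)x.\end{equation}
The assertion about $\beta$ below is due to Caranti and Dalla Volta \cite[Theorem 5.2]{CDV}; we repeat the short proof since $G$ may be infinite. For centerless groups, a similar pair of homomorphisms with commuting images was used in \cite{centerless}.

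\begin{lem}\label{beta lem}The maps $\alpha,\beta:G\longrightarrow\Aut(G)$ are homomorphisms whose images commute elementwise. For all $\phi\in\Aut(G)$ and $x\in G$, we have
\begin{equation}\label{equivariant}\alpha_{\phi(x)}=\phi\alpha_x\phi^{-1}\quad\mbox{and}\quad\beta_{\phi(x)}=\phi\beta_x\phi^{-1}.\end{equation}
\end{lem}
\begin{proof}Normality gives $\phi\nu_x\phi^{-1}=\nu_{\phi(x)}$, whence (\ref{equivariant}). Evaluating at $1$ shows that $\nu_{xy}=\nu_x\nu_{\beta_x(y)}$, so $\beta_{xy}=\beta_{\beta_x(y)}\beta_x=\beta_x\beta_y$. It follows that
\[\conj(x)\beta_y\conj(x)^{-1}=\beta_{xyx^{-1}}=\beta_x\beta_y\beta_x^{-1}.\]
Thus $\alpha_x$ centralizes the image of $\beta$, and $\alpha_{xy}=\conj(x)\alpha_y\beta_x^{-1}=\alpha_x\alpha_y$.
\end{proof}

For the rest of this subsection, assume that $\pi_n\in\NHol(G)$ with $|n|\geq2$, and fix a surjection $x\mapsto\bar x$ from a free group $F$ onto $G$.

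We shall use the non-abelian exterior square $F\wedge F$. It is generated by symbols $x\wedge y$ for $x,y\in F$, subject to
\[xx'\wedge y=({}^xx'\wedge{}^xy)(x\wedge y),\qquad x\wedge yy'=(x\wedge y)({}^yx\wedge{}^yy'),\qquad x\wedge x=1,\]
where ${}^xy=xyx^{-1}$. By a theorem of C. Miller \cite{CMiller} (see also \cite{BL}), the kernel of the map $x\wedge y\mapsto[x,y]$ is the second integral homology group. As $F$ is free, this map is an isomorphism from $F\wedge F$ to $F'$.

\begin{lem}\label{split lem}There are homomorphisms $a_n,a_{-n}:F'\longrightarrow G$ with the following properties, for $m=\pm n$, $w\in F'$, and $x,y\in F$.
\begin{enumerate}[(a)]
\item We have $a_m(xwx^{-1})=\bar xa_m(w)\bar x^{-1}$, and $a_m([x,y])$ depends only on $\bar x$ and $\bar y$.
\item The images of $a_n$ and $a_{-n}$ commute elementwise, their intersection lies in $Z(G)$, and $\bar w=a_n(w)a_{-n}(w)$.
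\item We have $a_n(\delta_n(x,y))\cdot a_{-n}(\delta_{-n}(x^{-1},y^{-1}))=1$.
\end{enumerate}
\end{lem}
\begin{proof}We apply Lemma~\ref{beta lem} to $N=\pi_n^{-1}\lambda(G)\pi_n$. For $x,y\in G$, the element $\nu_x(y)$ is determined by
\begin{equation}\label{root}\nu_x(y)^n=x^ny^n.\end{equation}
In particular $\nu_x(x)=x^2$ and $\nu_x(y)=\nu_{y^{-1}}(x^{-1})^{-1}$. Put $A=\ker\beta$ and $B=\ker\alpha$. By (\ref{nu}), the last identity gives $\nu_x(y)=xy$ for $y\in A$, and $\nu_x(y)=yx$ for $y\in B$. So every $\beta_x$ fixes $A$ pointwise and every $\alpha_x$ fixes $B$ pointwise. Since $\conj(x)=\alpha_x\beta_x=\beta_x\alpha_x$, we deduce that
\[\alpha_x|_A=\conj(x)|_A,\qquad\beta_x|_B=\conj(x)|_B,\qquad[A,B]=1,\qquad A\cap B\leq Z(G).\]

Define $a(x,y)=\alpha_x(y)y^{-1}$ and $b(x,y)=\beta_x(y)y^{-1}$. By Lemma~\ref{beta lem}, we have $\beta_{a(x,y)}=[\alpha_x,\beta_y]=1$, so $a(x,y)\in A$. Likewise $b(x,y)\in B$. Now
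\begin{align*}
a(xx',y)&=\alpha_x(a(x',y))a(x,y)={}^xa(x',y)\cdot a(x,y),\\
a(x,yy')&=a(x,y)\cdot{}^ya(x,y').
\end{align*}
Further, we have ${}^za(x,y)=a({}^zx,{}^zy)$ by (\ref{equivariant}), and $a(x,x)=1$ because $\nu_x(x)=x^2$. The same relations hold for $b$. Hence there are homomorphisms $a_n:F'\longrightarrow A$ and $a_{-n}:F'\longrightarrow B$ with
\[a_n([x,y])=a(\bar x,\bar y)\quad\mbox{and}\quad a_{-n}([x,y])=b(\bar x,\bar y)\qquad(x,y\in F).\]
They satisfy (a). They also satisfy (b), because in $G$ we have
\[[x,y]=\alpha_x(b(x,y)y)y^{-1}=b(x,y)a(x,y).\]

To prove (c), let $x,y\in F$. For $w\in F'$ and $g\in F$, the element $(wg)^ng^{-n}$ is a product of conjugates of $w^{\pm1}$ by powers of $g$, so (a) gives
\[a_n((wg)^ng^{-n})=(a_n(w)\bar g)^n\bar g^{-n}.\]
Take $w=[x,y]$ and $g=yx$. Then $wg=xy$, and $a_n(w)\bar g=\nu_{\bar x}(\bar y)$ by (\ref{nu}). Putting $v=x^ny^n(yx)^{-n}$, we see from (\ref{root}) and (b) that
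\[a_n((xy)^n(yx)^{-n})=\bar v=a_{-n}(v)a_n(v).\]
Since $v=\delta_n(x,y)\cdot(xy)^n(yx)^{-n}$, this says that $a_{-n}(v)a_n(\delta_n(x,y))=1$. Finally, observe that $v=\delta_{-n}(x^{-1},y^{-1})$.
\end{proof}

\begin{prop}\label{key prop}For $m=\pm n$, the kernel of $a_m$ contains $\gamma_3(F)\cap F^{m-1}$.
\end{prop}
\begin{proof}By Lemma~\ref{split lem}(a), the kernel of $a_m$ is normal in $F$. Put $H_m=F/\ker a_m$; we must show that $H_m\in\fN_2\vee\fB_{m-1}$. Note that $a_m$ embeds $H_m'$ in $G$, and that $w\in F'$ is central in $H_m$ if and only if $a_m(w)\in Z(G)$. For $x,y\in F$, define
\[h_m(x,y)=a_m(\delta_m(x,y)).\]
By Lemma~\ref{split lem}(b),(c), these elements lie in $Z(G)$. Writing $Z(G)$ additively, we have
\begin{equation}\label{h}h_n(x,y)=-h_{-n}(x^{-1},y^{-1}).\end{equation}

\vspace{1.5mm}

\noindent\emph{Step 1: the group $H_m$ satisfies the hypotheses of Lemma~\ref{cocycle lem}.} We have just seen that $\delta_m$ has central values in $H_m$. So in $H_m/Z(H_m)$ we have
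\[xy^mx^{-1}=(xyx^{-1})^m=x^my^mx^{-m},\]
which means that $a_m([x^{m-1},y^m])\in Z(G)$ for all $x,y\in F$. Every element of $G$ is an $m$th power, so Lemma~\ref{split lem}(a) yields $a_m([x^{m-1},y])\in Z(G)$ for all $x,y\in F$. Thus $x^{m-1}$ maps into $Z_2(H_m)$.

\vspace{1.5mm}

\noindent\emph{Step 2: the value $h_m(x,y)$ depends only on the classes of $x,y$ in $\Lambda=F/F'$.} Put $U_m=F'\cap F^{m-1}$. If $u_1^{m-1}\cdots u_l^{m-1}\in U_m$, then $u_1\cdots u_l\in F'$ because $\Lambda$ is torsion-free. The homomorphism of Lemma~\ref{cocycle lem}(a) has abelian target, so it follows that $U_m$ is central in $H_m$. Hence $h_m(x,y)$ is unchanged when $x$ or $y$ is multiplied by an element of $U_m$. By (\ref{h}), the same is true of $U_{-m}$. It therefore suffices to show that $U_nU_{-n}=F'$. On $F/U_nU_{-n}$, both $\pi_{n-1}$ and $\pi_{n+1}$ are homomorphisms into the center, because $\delta_q(x,y)$ and $[x^q,y]$ lie in $F'\cap F^q$. Then $\pi_2$ is a homomorphism, so this quotient is abelian, as required.

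\vspace{1.5mm}

\noindent\emph{Step 3: the map $h_m$ is bilinear.} Write $\Lambda$ additively, and for $x,y,z\in\Lambda$ put
\[\Delta_m(x,z,y)=h_m(x+z,y)-h_m(x,y)-h_m(z,y).\]
By Lemma~\ref{cocycle lem}(c), this also equals $h_m(x,z+y)-h_m(x,z)-h_m(x,y)$, so $\Delta_m$ is symmetric in its three arguments. Let $R$ be the set of $z\in\Lambda$ with $\Delta_m(x,z,y)=0$ for all $x,y$. Since $h_m(0,y)=0$, these are the $z$ for which $h_m(x+z,y)-h_m(x,y)$ is independent of $x$ for each $y$. So $R$ is a subgroup, and $\Delta_m$ depends only on the classes of its arguments modulo $R$. By (\ref{h}), the subgroup $R$ is the same for $m=n$ and $m=-n$. Lemma~\ref{cocycle lem}(d) shows that it contains both $(n-1)\Lambda$ and $(n+1)\Lambda$. If $n$ is even, then $R=\Lambda$.

If $n$ is odd, then $R\supseteq2\Lambda$. Choose $m=\pm n$ with $m\equiv3\pmod4$, and apply Lemma~\ref{dihedral lem} to $Y=F/F^{m-1}$, for which $Y/Y^2=\Lambda/2\Lambda$. It shows that any three classes in $\Lambda/2\Lambda$ have representatives $y_1,y_2,y_3\in F$ whose mutual commutators lie in $U_m$. Their images generate a subgroup of $H_m$ of class at most two, on which $\delta_m$ is bilinear by (\ref{class two}). Thus $\Delta_m(y_1,y_2,y_3)=0$, and again $R=\Lambda$.

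\vspace{1.5mm}

For both values of $m$, the map $\delta_m$ is therefore bilinear on $H_m$, and the claim follows from Lemma~\ref{cocycle lem}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm all}}

Suppose first that $\pi_n\in\NHol(G)$. If $|n|\leq1$, then either $G$ is trivial or the join contains all groups, so let $|n|\geq2$. For $w\in\gamma_3(F)\cap F^{n-1}\cap F^{n+1}$, Lemma~\ref{split lem}(b) and Proposition~\ref{key prop} give $\bar w=a_n(w)a_{-n}(w)=1$. Hence $G$ lies in the join.

\vspace{1.5mm}

Conversely, suppose that $G$ lies in the join. Let $u,y,y',g$ be variables, and write $x=u^n$ and $C=\binom n2$. Consider the words
\[W(u,y)=(x^ny^n)^n(xy)^{1-n^2}[u,y]^{(1-n^2)C}\quad\mbox{and}\quad f_g(y)=g^{-n}(gy)^n.\]
In $\fN_2$, we have $x^ny^n=(xy[u,y]^C)^n$ by (\ref{class two}). In $\fB_{n-1}$ and $\fB_{n+1}$, the $n$th power map is the identity and inversion, respectively. So the two words simplify as follows.
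\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\fN_2&\fB_{n-1}&\fB_{n+1}\\\hline
W(u,y)&xy[u,y]^C&xy&yx\\
f_g(y)&y^n[g,y]^{-C}&y&gy^{-1}g^{-1}
\end{array}\]
We read off that the laws
\begin{align}
\label{law1}W(u,y)^n&=x^ny^n,\\
\label{law2}x^{-1}W(u,yy')&=x^{-1}W(u,y)\cdot x^{-1}W(u,y'),\\
\label{law3}f_g(W(u,y))&=f_g(x)f_g(y)
\end{align}
hold in all three varieties, and hence in $G$. As $u$ runs over $G$, so do $x$ and $x^n$.

By (\ref{law1}), the permutation $\lambda(x)^{-1}\pi_n^{-1}\lambda(x^n)\pi_n$ sends $y$ to $x^{-1}W(u,y)$, so it is an automorphism by (\ref{law2}). The permutation $\lambda(g^{-n})\pi_n\lambda(g)\pi_n^{-1}$ sends $y^n$ to $f_g(y)$, so it is an automorphism by (\ref{law1}) and (\ref{law3}). Thus both $\pi_n^{-1}\lambda(G)\pi_n$ and $\pi_n\lambda(G)\pi_n^{-1}$ lie in $\Hol(G)$. Since $\pi_n$ commutes with all automorphisms, it normalizes $\Hol(G)$.\qed

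\section{Finite groups}\label{sec finite}

In this section $G$ is a finite group. We attach two positive integers to it.
\begin{itemize}
\item Let $\omega(G)$ be the least $q\geq1$ with $G\in\fN_2\vee\fB_q$, or equivalently, the least $q\geq1$ for which conditions (i) and (ii) of Lemma~\ref{join lem} hold in $G$.
\item Let $\ep(G)$ be the least $q\geq1$ for which $\pi_q$ is a homomorphism from $G$ to $Z(G)$.
\end{itemize}
We have $\omega(G)=1$ exactly when $G$ has class at most two. If $G$ is centerless, then $\omega(G)=\ep(G)=\exp(G)$.

A finite group is called \emph{monolithic} if it has exactly one minimal normal subgroup. Choose monolithic quotients $Q_1,\dots,Q_l$ of $G$ such that the natural map
\[G\longrightarrow Q_1\times\cdots\times Q_l\]
is injective; for instance, one may take all of them. Let $\Gamma(G)$ be the following graph, and let $\fc(G)$ be its number of connected components.
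\begin{itemize}
\item The vertices are the indices $i$ with $\omega(Q_i)\geq3$.
\item Distinct vertices $i$ and $j$ are adjacent when $\gcd(\omega(Q_i),\omega(Q_j))\geq3$.
\end{itemize}
For groups of squarefree order this is the graph of \cite[Remark 2.2]{Tsang}; see Lemma~\ref{P lem}. We shall prove:

\begin{thm}\label{thm finite}Let $n\in\bZ$ be coprime to $|G|$.
\begin{enumerate}[(a)]
\item We have $\pi_n\in\NHol(G)$ if and only if $n\equiv\pm1\pmod{\omega(Q_i)}$ for every $i$, where the sign may depend on $i$.
\item We have $\pi_n\in\Hol(G)$ if and only if $n\equiv1\pmod{\ep(G)}$.
\end{enumerate}
Consequently, $P(G)$ is isomorphic to the subgroup of $(\bZ/\ep(G)\bZ)^\times$ defined by the congruences in $(a)$, and
\[|P(G)|=2^{\fc(G)}\cdot\frac{\varphi(\ep(G))}{\varphi(\omega(G))}.\]
\end{thm}

In particular, $\fc(G)$ does not depend on the choice of the $Q_i$. Part (b) is classical (compare \cite{Trotter}) and is included for completeness.

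\subsection{Preliminaries}

\begin{lem}\label{ideal lem}Let $q\in\bZ$. Then $G\in\fN_2\vee\fB_q$ if and only if $\omega(G)\mid q$, and $\pi_q$ is a homomorphism into $Z(G)$ if and only if $\ep(G)\mid q$. Moreover,
\[\omega(G)\mid\ep(G)\mid\exp(G)\quad\mbox{and}\quad\omega(G)=\lcm(\omega(Q_1),\dots,\omega(Q_l)).\]
\end{lem}
\begin{proof}The set of $q$ with $G\in\fN_2\vee\fB_q$ is closed under negation. If it contains $q$ and $q'$, then expanding $(xy)^q(xy)^{q'}$ gives
\[\delta_{q+q'}(x,y)=\delta_q(x,y)\delta_{q'}(x,y)[y^q,x]^{-q'},\]
so it contains $q+q'$ by Lemma~\ref{join lem}. Hence it is a subgroup of $\bZ$. The set of $q$ for which $\pi_q$ is a homomorphism into $Z(G)$ is clearly a subgroup containing $\exp(G)$, and it lies in the first set by Lemma~\ref{join lem}. The last equality holds because varieties are closed under quotients, subgroups, and direct products.
\end{proof}

\begin{lem}\label{mono lem}Assume that $G$ is monolithic and that $\pi_n\in\NHol(G)$. Then $\omega(G)$ divides $n-1$ or $n+1$.
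\end{lem}
\begin{proof}We may assume that $|n|\geq2$. Use the notation of Lemma~\ref{split lem} with $F$ finitely generated. For $m=\pm n$, put $A_m=a_m(\gamma_3(F))$. This is a normal subgroup of $G$, and its exponent divides $m-1$ by Proposition~\ref{key prop}.

Suppose that $A_n\cap A_{-n}\neq1$. This intersection is central and has exponent dividing $\gcd(n-1,n+1)$. So $n$ is odd and the intersection contains a central involution of $G$. Choose $m=\pm n$ with $m\equiv3\pmod4$, and put
\[K=\gamma_3(F)\cap\ker a_m,\qquad Y=F/KF^{m-1}.\]
By Proposition~\ref{key prop}, we have $\gamma_3(F)\cap KF^{m-1}=K(\gamma_3(F)\cap F^{m-1})=K$. We thus obtain isomorphisms
\[\gamma_3(Y)\simeq\gamma_3(F)/K\simeq A_m\]
compatible with conjugation by $F$. The group $Y/\gamma_3(Y)$ is finitely generated, nilpotent, and of finite exponent, so $Y$ is finite. Also $Y'\cap Z(Y)$ contains an involution. But if a prime $p$ divides $|Y'\cap Z(Y)|$, then the Sylow $p$-subgroups of $Y$ are non-abelian, by transfer \cite[Theorem 5.3]{Isaacs}. This is a contradiction, as the Sylow $2$-subgroups of $Y$ have exponent at most $2$.

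Hence $A_n\cap A_{-n}=1$. Since $G$ is monolithic, we have $A_{-m}=1$ for some $m=\pm n$. Then $\bar w=a_m(w)=1$ for all $w\in\gamma_3(F)\cap F^{m-1}$, so $G\in\fN_2\vee\fB_{m-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm finite}}

By Theorem~\ref{thm all}, we have $\pi_n\in\NHol(G)$ if and only if each $Q_i$ lies in $\fN_2\vee\fB_{n-1}\vee\fB_{n+1}$. By the same theorem and Lemmas~\ref{ideal lem} and~\ref{mono lem}, this holds for $Q_i$ if and only if $n\equiv\pm1\pmod{\omega(Q_i)}$. This proves (a).

As $\pi_n$ fixes $1$, it lies in $\Hol(G)$ exactly when it is an automorphism. In that case $xy^nx^{-1}=x^ny^nx^{-n}$ for all $x,y$, so $x^{n-1}$ is central. When all $(n-1)$st powers are central, $\pi_n$ is a homomorphism if and only if $\pi_{n-1}$ is. Now (b) follows from Lemma~\ref{ideal lem}.

It remains to count. The sign in (a) is immaterial if $i$ is not a vertex of $\Gamma(G)$. By the Chinese remainder theorem, a choice of signs at the vertices gives a solvable system exactly when adjacent vertices have equal signs. The solution is then a unique unit modulo $\omega(G)$, and different choices give different solutions. Each of these $2^{\fc(G)}$ units lifts to $\varphi(\ep(G))/\varphi(\omega(G))$ units modulo $\ep(G)$, and each such unit is represented by an integer coprime to $|G|$.\qed

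\section{Groups of prime power order}\label{sec p}

In this section $G$ is a non-abelian finite $p$-group of nilpotency class $n_c$. Define $r,s,t$ by
\[\exp(G/Z(G))=p^r,\qquad\omega(G)=p^s,\qquad\exp(\gamma_3(G))=p^t.\]
We shall prove:

\begin{thm}\label{thm p}For $n$ coprime to $p$, we have $\pi_n\in\NHol(G)$ if and only if $n\equiv\pm1\pmod{p^s}$. If $p$ is odd, then the following also hold.
\begin{enumerate}[(a)]
\item The number $p^s$ is the least power $q$ of $p$ such that $q\geq p^t$ and
\begin{equation}\label{formula}x^qy^q=(xy)^q[x,y]^{\binom q2}\quad\mbox{for all }x,y\in G.\end{equation}
\item We have $t\leq s\leq t+\lfloor\log_pn_c\rfloor$.
\item The group $P(G)$ is cyclic, of order $(p-1)p^{r-1}$ if $n_c=2$, and of order $2\max\{1,p^{r-s}\}$ if $n_c\geq3$.
\end{enumerate}
\end{thm}

\begin{remark}For $n_c\leq p-1$, part (b) gives $s=t$. We recover \cite[Theorem 3.1]{Tsang}, and we see that the power maps found there, together with $\pi_{-1}$, generate $P(G)$. For $p$ odd and any class, $T(G)$ has an element of order $p$ once $r>\max\{1,t+\lfloor\log_pn_c\rfloor\}$.
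\end{remark}

\subsection{Proof of Theorem~\ref{thm p}}

The numbers $\omega(Q_i)$ are powers of $p$ and the largest of them is $p^s$. So the first claim is Theorem~\ref{thm finite}(a). From now on let $p$ be odd and let $q$ be a power of $p$, so that $q$ divides $\binom q2$.

\vspace{1.5mm}

If $G\in\fN_2\vee\fB_q$, then $\gamma_3(G)^q=1$ and (\ref{formula}) holds, since this is so in $\fN_2$ and in $\fB_q$. Conversely, assume these two conditions. For $u\in G'$ and $v\in G$, they give $(uv)^q=u^qv^q$. Hence $\pi_q$ induces a homomorphism from $G'/\gamma_3(G)$ to $G$. It commutes with conjugation, so its image is central. Thus $(x,y)\mapsto[x,y]^q$ is bilinear with central values, and by (\ref{formula}) so is $\delta_q$. Also $xy^qx^{-1}=([x,y]y)^q=[x,y]^qy^q$, that is
\begin{equation}\label{comm q}[x,y^q]=[x,y]^q.\end{equation}
So $y^q\in Z_2(G)$, and $G\in\fN_2\vee\fB_q$ by Lemma~\ref{join lem}. This proves (a).

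\vspace{1.5mm}

For (b), take $q=p^{t+\lfloor\log_pn_c\rfloor}$. The Hall--Petresco formula \cite[III.9.4]{Huppert} states that
\[x^qy^q=(xy)^qc_2^{\binom q2}c_3^{\binom q3}\cdots c_q^{\binom qq},\]
where $c_i\in\gamma_i(\langle x,y\rangle)$ and $c_2=(xy)^{-2}x^2y^2$. We use it as in \cite[Lemma 3.4]{Tsang}. For $3\leq i\leq n_c$, the integer $\binom qi=\frac qi\binom{q-1}{i-1}$ is divisible by $p^t$, so all factors with $i\geq3$ are trivial. If $x\in G'$, then the factor with $i=2$ is trivial too. Hence $\pi_q$ is a homomorphism on $G'$, and it is trivial on $\gamma_3(G)$. For arbitrary $x,y$, we have $c_2\equiv[x,y]$ modulo $\gamma_3(G)$, so $c_2^q=[x,y]^q$ and (\ref{formula}) holds. Now (b) follows from (a).

\vspace{1.5mm}

For (c), take $q=p^{\max\{r,s\}}$, which divides $\ep(G)$. Both (\ref{formula}) and (\ref{comm q}) hold, and all $q$th powers are central, so $\pi_q$ is a homomorphism into $Z(G)$. Thus $\ep(G)=q$, and $P(G)$ is the group of classes $n\equiv\pm1\pmod{p^s}$ in the cyclic group $(\bZ/q\bZ)^\times$. Since $s=0$ exactly when $n_c=2$, its order is as stated.\qed

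\subsection{Large nilpotency class}

The logarithmic term in Theorem~\ref{thm p}(b) cannot be lowered.

\begin{example}Let $p$ be odd and $l\geq1$. The regular wreath product $G=C_p\wr C_{p^l}$ has $n_c=p^l$ and $t=1$. Let $x$ generate one coordinate of the base group, let $y$ generate the top group, and put $q=p^l$. Then $x^q=y^q=[x,y]^{\binom q2}=1$, whereas $(xy)^q\neq1$. So (\ref{formula}) fails and $\omega(G)\nmid q$, whence $s=l+1=t+\log_pn_c$.
\end{example}

\section{Groups with cyclic Sylow subgroups}\label{sec Z}

In this section $G$ is a finite group whose Sylow subgroups are all cyclic. By the theorem of H\"older, Burnside, and Zassenhaus \cite[(10.1.10)]{Robinson}, we may write
\[G=\langle\sigma,\tau:\sigma^e=\tau^d=1,\ \tau\sigma\tau^{-1}=\sigma^k\rangle,\]
where $e$ is odd, $\gcd(e,d(k-1))=1$, and $k^d\equiv1\pmod e$. For $f\mid e$, let $d_f$ be the order of $k$ modulo $f$. Then $G'=\langle\sigma\rangle$ and $Z(G)=\langle\tau^{d_e}\rangle$. Put
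\[g=\lcm(d_e,\gcd(2,d))\quad\mbox{and}\quad h=\gcd\left(g,\ \frac d{d_e},\ \frac d{\gcd(4,d)}\right).\]
With $v_p$ denoting the $p$-adic valuation, call $G$ \emph{exceptional} if $v_2(d)=2v_2(d_e)\geq4$. In that case $v_2(h)=v_2(d_e)\geq2$. Let $D(G)$ be the set $\bZ/h\bZ$ with the operation
\[c*c'=\begin{cases}c+c'+\frac h2cc'&\mbox{if $G$ is exceptional},\\c+c'&\mbox{otherwise}.\end{cases}\]
We shall prove:

\begin{thm}\label{thm Z}We have
\[T(G)\simeq D(G)\rtimes P(G)\quad\mbox{and}\quad|T(G)|=2^{\fc(G)}h,\]
where the class of $\pi_n$ acts on $D(G)$ by $c\mapsto nc$. The two factors are as follows.
\begin{enumerate}[(a)]
\item The group $P(G)$ is elementary $2$-abelian. Its rank $\fc(G)$ is the number of components of the graph on the primes dividing $e$ in which $q$ and $q'$ are adjacent when $\gcd(d_q,d_{q'})\geq3$.
\item The group $D(G)$ is cyclic of order $h$, unless $v_2(d)=4$ and $v_2(d_e)=2$, in which case $D(G)\simeq C_2\times C_{h/2}$.
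\end{enumerate}
\end{thm}

\begin{remark}Let us record some consequences.
\begin{itemize}
\item The odd part of $h$ is that of $\gcd(d_e,d/d_e)$. So $T(G)$ is a $2$-group if and only if $|Z(G)|$ and $|G/Z(G)|$ have no common odd prime factor.
\item Since $\pi_{-1}$ acts by $c\mapsto-c$, the group $T(G)$ is abelian if and only if $h\leq2$, and it is then elementary $2$-abelian.
\item If $G/G'$ has squarefree order, then $h=1$ and $T(G)=P(G)$. For $|G|$ squarefree, this gives \cite[Theorem 2.1]{Tsang}.
\item For the non-abelian group $C_7\rtimes C_9$, which appears in \cite[(1.5)]{Tsang}, we get $T(G)\simeq S_3$. For $C_5\rtimes C_{16}$ with $k=2$, the group $T(G)$ is dihedral of order $8$.
\end{itemize}
\end{remark}

\subsection{Preliminaries}

Let $j:G\longrightarrow\bZ/d\bZ$ be the homomorphism with $j(\sigma)=0$ and $j(\tau)=1$. Put
\[M=d/h=\lcm(d_e,\,d/g,\,\gcd(4,d)).\]
Both $g$ and $d/g$ divide $M$, so
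\begin{equation}\label{M}gM\equiv M^2\equiv0\pmod d.\end{equation}
Let $U$ be the group of units $v$ modulo $d$ with $v\equiv1\pmod{d_e}$. Every $v\in U$ satisfies $v\equiv1\pmod g$, and every $v\equiv1\pmod M$ lies in $U$. For a unit $s$ modulo $e$ and for $v\in U$, define automorphisms
\[\kappa=\conj(\sigma),\qquad\phi_s:(\sigma,\tau)\mapsto(\sigma^s,\tau),\qquad\psi_v:(\sigma,\tau)\mapsto(\sigma,\tau^v).\]
Thus $\kappa(\tau)=\sigma^{1-k}\tau$ and $\psi_v(x)=x\tau^{(v-1)j(x)}$. Any automorphism has the form $(\sigma,\tau)\mapsto(\sigma^s,\sigma^i\tau^v)$, and the defining relations force $v\in U$. Since $1-k$ is a unit modulo $e$, we obtain
\begin{equation}\label{Aut}\Aut(G)=(\langle\kappa\rangle\rtimes\{\phi_s\})\times\{\psi_v\},\end{equation}
where $\kappa$ has order $e$ and $\phi_s\kappa\phi_s^{-1}=\kappa^s$.

\begin{lem}\label{P lem}Theorem~$\ref{thm Z}(a)$ holds. Moreover, if $n$ is coprime to $|G|$ and $\pi_n$ is an automorphism of $G/Z(G)$, then it is an automorphism of $G$.
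\end{lem}
\begin{proof}For a prime $q\mid e$, let $e_q$ be the $q$-part of $e$. As $q\nmid d$, the order of $k$ modulo $e_q$ is $d_q$. Hence $Q_q=G/\langle\sigma^{e_q},\tau^{d_q}\rangle$ is a Frobenius group with cyclic kernel of order $e_q$. It is monolithic and centerless, so
\[\omega(Q_q)=\ep(Q_q)=\exp(Q_q)=e_qd_q.\]
The group $G$ embeds in the product of the $Q_q$ and of the Sylow subgroups of the cyclic group $G/G'$, and the latter have $\omega=1$. For $q\neq q'$, we have $\gcd(e_qd_q,e_{q'}d_{q'})=\gcd(d_q,d_{q'})$, so $\Gamma(G)$ is the graph described. The embedding also shows that $\omega(G)=\ep(G)=ed_e$. By Theorem~\ref{thm finite}, the group $P(G)$ has order $2^{\fc(G)}$ and exponent at most $2$.

If $\pi_n$ is an automorphism of $G/Z(G)$, then it is one of each $Q_q$. So $n\equiv1$ modulo each $e_qd_q$, and hence modulo $\ep(G)$.
\end{proof}

\subsection{Congruence criteria}

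We now bound $|T(G)|$ from above.

\begin{prop}\label{upper prop}The set $\HH_0(G)$ has at most $2^{\fc(G)}h$ elements.
\end{prop}
\begin{proof}Let $N\in\HH_0(G)$, and let $\nu$ and $\beta$ be as in Lemma~\ref{beta lem}. Then $N$ is determined by $\beta_\sigma$ and $\beta_\tau$. Since $\sigma\in G'$, we have $\beta_\sigma=\kappa^i$ for some $i$, by (\ref{Aut}). By (\ref{equivariant}), the automorphism $\beta_\tau$ commutes with $\phi_{-1}$. As $e$ is odd, this gives $\beta_\tau=\phi_s\psi_u$ for some $s$ and $u$. The relations
\[\beta_\tau\beta_\sigma\beta_\tau^{-1}=\beta_\sigma^k\quad\mbox{and}\quad\beta_{\kappa(\tau)}=\kappa\beta_\tau\kappa^{-1}\]
say that $is\equiv ik$ and $s-1\equiv i(k-1)$ modulo $e$. Hence $i(i-1)\equiv0\pmod e$, and there is a factorization $e=f_1f_2$ into coprime factors with
\[(i,s)\equiv(0,1)\pmod{f_1},\qquad(i,s)\equiv(1,k)\pmod{f_2}.\]
So $N$ is determined by $f_1$ and $u$.

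The group $N$ permutes the cosets of $\langle\sigma\rangle$, which we identify with $\bZ/d\bZ$ through $j$. The element $\nu_x$ acts on them by
\begin{equation}\label{affine}z\mapsto l+u^{-l}z,\quad\mbox{where }l=j(x).\end{equation}
The kernel of this action has order $e$, and it is generated by $\nu_\sigma=\lambda(\sigma^{1-i})\rho(\sigma^{-i})$. Since $\gcd(d,e)=1$, any isomorphism $N\simeq G$ carries $\langle\nu_\sigma\rangle$ to $\langle\sigma\rangle$. This restricts both $f_1$ and $u$.

\vspace{1.5mm}

First, we have $\nu_\tau\nu_\sigma\nu_\tau^{-1}=\nu_\sigma^{k^b}$ for some $b$. On the other hand, with $s^{-1}$ taken modulo $e$,
\[\nu_\tau\nu_\sigma\nu_\tau^{-1}=\lambda(\sigma^{(1-i)ks^{-1}})\rho(\sigma^{-is^{-1}}).\]
Evaluating at $1$, we find that $k^b\equiv k\pmod{f_1}$ and $k^b\equiv k^{-1}\pmod{f_2}$. For primes $q\mid f_1$ and $q'\mid f_2$, this means that $b\equiv1\pmod{d_q}$ and $b\equiv-1\pmod{d_{q'}}$, whence $\gcd(d_q,d_{q'})\leq2$. So the primes dividing $f_1$ form a union of components of $\Gamma(G)$, leaving at most $2^{\fc(G)}$ choices for $f_1$.

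\vspace{1.5mm}

Second, the maps (\ref{affine}) form a cyclic group. Put $w=u^{-1}-1\in\bZ/d\bZ$, which is a multiple of $d_e$. The maps with $l=1$ and $l=2$ commute, and evaluating at $0$ gives $w^2=0$. So (\ref{affine}) is the map $z\mapsto l+z+wlz$, and $w$ is even if $d$ is even. If $4\mid d$ and $w\equiv2\pmod4$, then these maps induce a Klein four-group on $\bZ/4\bZ$, which is impossible. Thus $\gcd(4,d)$ divides $w$.

Next, for each prime $p\mid d$, prescribe $v$ modulo the $p$-part of $d$ to be $1+p^{v_p(g)}$ if $p\mid g$, and $-1$ otherwise. In the latter case $p$ is odd, so we obtain $v\in U$ with $\gcd(v-1,d)=g$. Since $\psi_v$ is central in $\Aut(G)$, we have $\beta_\tau^v=\beta_{\psi_v(\tau)}=\beta_\tau$. Hence $(1+w)^{v-1}=1$, that is $(v-1)w=0$, and $d/g$ divides $w$. Altogether $M$ divides $w$, leaving at most $h$ choices for $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm Z}}

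For $c\in\bZ/h\bZ$, define
\[\theta_c:G\longrightarrow G;\hspace{1em}\theta_c(x)=x\tau^{Mc\binom{j(x)}2}.\]
This is well-defined because $M$ is even when $d$ is even. Note that $\tau^M$ is central. Maps of this shape were introduced in \cite{coprime}, where they were shown to normalize the holomorph under suitable hypotheses. Below we write $w=Mc$ and $j=j(x)$, and we use (\ref{M}) freely.

\begin{proof}[Proof that the $\theta_c$ form a group as in $(b)$] Putting $i=Mc'\binom j2$, we have
\[w\binom{j+i}2\equiv w\binom j2+w\binom i2\pmod d.\]
The last term vanishes modulo $d$ if $d$ is odd. If $d$ is even, then $i-1$ is odd, and this term is congruent to $\frac{M^2}2cc'\binom j2$. Here $M^2/2$ is congruent to $d/2=Mh/2$ if $v_2(d)=2v_2(M)$, and to $0$ otherwise. Now, still for $d$ even,
\[v_2(M)=\begin{cases}\max\{v_2(d)-1,\min\{2,v_2(d)\}\}&\mbox{if }v_2(d_e)\leq1,\\\max\{v_2(d_e),v_2(d)-v_2(d_e)\}&\mbox{if }v_2(d_e)\geq2,\end{cases}\]
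so $v_2(d)=2v_2(M)$ exactly when $G$ is exceptional. In all cases, we conclude that
\[\theta_c\theta_{c'}=\theta_{c*c'}.\]
The $\theta_c$ are distinct because $\theta_c(\tau^2)=\tau^{2+Mc}$, so $*$ is associative.

Only the exceptional case needs more work. There $4\mid h$, and $c$ has inverse $-c+\frac h2c^2$, so $D(G)$ is an abelian group. The $l$th power of $1$ is $l+\frac h2\binom l2$. Hence $1$ has order $h$ if $8\mid h$, and order $h/2$ if $v_2(h)=2$. In the latter case, all four multiples $c$ of $h/4$ satisfy $c*c=0$, so $D(G)\simeq C_2\times C_{h/2}$.
\end{proof}

\begin{proof}[Proof that $D(G)$ embeds in $T(G)$] We have $\theta_c(xy)=\theta_c(x)\theta_c(y)\tau^{wj(x)j(y)}$ and $wj(\theta_c(y))=wj(y)$. It follows that
\[\theta_c\lambda(x)\theta_c^{-1}=\lambda(\theta_c(x))\psi_{1+wj(x)}\in\Hol(G).\]
The automorphisms $\kappa$ and $\phi_s$ preserve $j$ and fix $\tau^M$, so they commute with $\theta_c$. Let $v\in U$, represented by an integer, and put $w'=w\binom v2$. Then $2w'\equiv0\pmod d$. From the identity $\binom{vj}2=v\binom j2+j^2\binom v2$, we get
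\[\theta_c\psi_v(x)=\psi_v\theta_c(x)\cdot\tau^{w'j^2}=\psi_{1+w'}\psi_v\theta_c(x).\]
The second equality holds because $w'\equiv0\pmod d$ when $d$ is odd, while $j^2$ and $j(\psi_v\theta_c(x))$ have the same parity when $d$ is even. By (\ref{Aut}) and finiteness, we deduce that $\theta_c\in\NHol(G)$. Since $\theta_c$ fixes $1$, $\sigma$, and $\tau$, it lies in $\Hol(G)$ only if it is the identity, that is, only if $c=0$.
\end{proof}

\begin{proof}[Proof of the decomposition] Let $\pi_n\in\NHol(G)$, and let $\widetilde n$ be inverse to $n$ modulo $d$. The identity $\binom{nj}2=n^2\binom j2+j\binom n2$ gives
\[\theta_c\pi_n=\psi_v\pi_n\theta_{nc},\quad\mbox{where }v=1+\widetilde nw\binom n2.\]
As $P(G)$ has exponent at most $2$, it therefore normalizes $D(G)$ and acts on it as stated. If $\theta_c$ and $\pi_n$ have the same class in $T(G)$, then $\theta_c^{-1}\pi_n\in\Aut(G)$. But $\theta_c$ induces the identity on $G/Z(G)$, so this class is trivial by Lemma~\ref{P lem}. Thus $T(G)$ contains $D(G)\rtimes P(G)$, which has order $2^{\fc(G)}h$. By Proposition~\ref{upper prop}, this subgroup is all of $T(G)$.
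\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin}
J. L. Alperin, \emph{A classification of $n$-abelian groups}, Canad. J. Math. 21 (1969), 1238--1244.

\bibitem{BL}
R. Brown and J.-L. Loday, \emph{Van Kampen theorems for diagrams of spaces}, Topology 26 (1987), 311--335.

\bibitem{Caranti}
A. Caranti, \emph{Multiple holomorphs of finite $p$-groups of class two}, J. Algebra 516 (2018), 352--372.

\bibitem{small2}
A. Caranti, \emph{Finite $p$-groups of class two with a small multiple holomorph II}, arXiv:2611.35883.

\bibitem{CDV}
A. Caranti and F. Dalla Volta, \emph{Groups that have the same holomorph as a finite perfect group}, J. Algebra 507 (2018), 81--102.

\bibitem{large}
A. Caranti and C. Tsang, \emph{Finite $p$-groups of class two with a large multiple holomorph}, arXiv:2205.15205.

\bibitem{small}
A. Caranti and C. Tsang, \emph{Finite $p$-groups of class two with a small multiple holomorph}, arXiv:2303.10638.

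\bibitem{Huppert}
B. Huppert, \emph{Endliche Gruppen I}. Grundlehren der Mathematischen Wissenschaften, 134. Springer-Verlag, Berlin, 1967.

\bibitem{Isaacs}
I. M. Isaacs, \emph{Finite group theory}. Graduate Studies in Mathematics, 92. American Mathematical Society, Providence, RI, 2008.

\bibitem{Kohl}
T. Kohl, \emph{Multiple holomorphs of dihedral and quaternionic groups}, Comm. Algebra 43 (2015), 4290--4304.

\bibitem{CMiller}
C. Miller, \emph{The second homology group of a group; relations among commutators}, Proc. Amer. Math. Soc. 3 (1952), 588--595.

\bibitem{Miller}
G. A. Miller, \emph{On the multiple holomorphs of a group}, Math. Ann. 66 (1908), 133--142.

\bibitem{Mills}
W. H. Mills, \emph{Multiple holomorphs of finitely generated abelian groups}, Trans. Amer. Math. Soc. 71 (1951), 379--392.

\bibitem{Robinson}
D. J. S. Robinson, \emph{A course in the theory of groups}. Second edition. Graduate Texts in Mathematics, 80. Springer-Verlag, New York, 1996.

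\bibitem{Trotter}
H. F. Trotter, \emph{Groups in which raising to a power is an automorphism}, Canad. Math. Bull. 8 (1965), 825--827.

\bibitem{Tsang}
C. Tsang, \emph{On the multiple holomorph of groups of squarefree or odd prime power order}, arXiv:1906.08513.

\bibitem{coprime}
C. Tsang, \emph{The multiple holomorph of a semidirect product of groups having coprime exponents}, arXiv:1912.06781.

\bibitem{metacyclic}
C. Tsang, \emph{The multiple holomorph of split metacyclic $p$-groups}, arXiv:2004.07084.

\bibitem{centerless}
C. Tsang, \emph{The multiple holomorph of centerless groups}, arXiv:2107.13690.

\end{thebibliography}
\end{document}
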